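\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[LIMITING ABSORPTION FOR ARBITRARY FIRST-ORDER SYSTEMS]
{THE LIMITING ABSORPTION PRINCIPLE FOR ARBITRARY FIRST-ORDER SYMMETRIC SYSTEMS}
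\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35P25; Secondary 35L40, 47A10, 14P10}
\keywords{first-order systems, limiting absorption principle, thresholds, group velocity, spectral derivative, spacetime estimates, strongly propagative systems}

\begin{abstract}
We study the operator
$$L_0=\sum_{k=1}^nM_kD_k+M_0,\qquad x\in\Rn,$$
assuming only that the matrices $M_k$ are constant and Hermitian. The continuous part of its resolvent is shown to be bounded near a real energy, in the Agmon--H\"ormander spaces, if and only if the group velocities are bounded away from zero near that energy. Crossings of eigenvalues play no role. At these energies the Limiting Absorption Principle holds for all weights $s>\frac12$, with the optimal H\"older exponent $s-\frac12$ for $s<\frac32$. Two further results are obtained:
\begin{itemize}
\item With the loss of one derivative, the principle holds for every system outside a finite set of energies. No smaller loss suffices in general.
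\item The best constants in the global resolvent and spacetime estimates are comparable to the reciprocal of the least group speed. In particular, the restriction on the data in the theorems of Ben-Artzi and Umeda on strongly propagative systems is unnecessary, although the conjecture they proposed in order to remove it is false.
\end{itemize}
\end{abstract}
\maketitle

\section{\textbf{INTRODUCTION}}

Light in a crystal, sound, elastic waves and the relativistic electron are all described by symmetric systems of the first order. The stationary theory of such systems starts from the Limiting Absorption Principle (LAP), which asserts that the resolvent has boundary values on the real axis as an operator between weighted spaces. The classical proof takes traces on the level sets of the eigenvalues of the symbol. It meets two obstacles: these sets are singular where eigenvalues cross, and they may be unbounded.

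We consider the self-adjoint operator in $\Lcal^2(\Rn,\CC^K)$, $n\ge2$, given by
\begin{equation}\label{L0}
L_0=\sum_{k=1}^nM_kD_k+M_0,\qquad D_k=-i\,\pa/\pa x_k,
\end{equation}
where $M_0,\dots,M_n$ are arbitrary constant Hermitian matrices. Let $R_c(z)$ be its resolvent, with the eigenspaces of $L_0$ projected out. We call $\lambda\in\RR$ a \emph{threshold} if there are waves with energies tending to $\lambda$ and group velocities tending to zero (Definition~\ref{def-thr}). We prove the following.
\begin{itemize}
\item $R_c(z)$ is bounded near $\lambda$ in the Agmon--H\"ormander spaces \emph{if and only if} $\lambda$ is not a threshold. The same is true of boundedness from $\Lcal^{2,s}$ to $\Lcal^{2,-s}$ for all $s>\frac12$ (Theorems~\ref{thm-upper} and~\ref{thm-equiv}).
\item Off the thresholds the LAP holds in operator norm, with H\"older exponent $s-\frac12$ for $\frac12<s<\frac32$ (Theorem~\ref{thm-lap}). Both the exponent and the range are optimal.
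\item The thresholds may fill an interval, even if the homogeneous part of $L_0$ is strongly propagative. Nevertheless, for \emph{every} system the LAP holds for $\jb D^{-1}R_c(z)$ outside a finite set (Proposition~\ref{prop-finite} and Theorem~\ref{thm-lap}). The loss of one derivative is optimal.
\item Global resolvent and spacetime estimates hold exactly when the least group speed is positive, and we find the size of their constants (Section~\ref{sec-global}).
\end{itemize}

Both main proofs restrict the symbol to lines parallel to the axes. In Section~\ref{sec-resolvent} the resolvent is split by a partition of unity that is a \emph{rational} function of the frequency, so that the pieces can be estimated by residues however the eigenvalues cross. In Section~\ref{sec-lap} we show that the spectral derivative is regular along any line transversal to all the nearby level sets. We also show that such a line exists outside a set that behaves, at every scale, like a set of codimension two.

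The starting point of this work is the paper of Ben-Artzi and Umeda~\cite{BU}. For homogeneous strongly propagative systems they prove the LAP on the subspace $\Upsilon_Z^s\subseteq\Lcal^{2,s}$ generated by functions whose Fourier transforms vanish near the crossing set $Z$ \cite[Theorem 5.13]{BU}. Their spacetime estimate carries a corresponding projection \cite[Theorem 8.1]{BU}, and they conjecture that $\Upsilon_Z^s=\Lcal^{2,s}$ for $\frac12<s<\frac32$ \cite[Conjecture 5.11]{BU}. They treat nonhomogeneous systems under the assumption of isotropy \cite[Theorem 5.24]{BU}, and leave the general case open.

For uniformly propagative systems the LAP goes back to Schulenberger and Wilcox~\cite{SW}, and for crystal optics to Tamura~\cite{Tamura}. For homogeneous strongly propagative systems, on compact intervals not containing zero, the LAP in the full weighted spaces is due to Weder~\cite{Weder}; see \cite[Remark 5.14]{BU} for a discussion of the proofs. We obtain an independent proof of that statement.

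The most general earlier result known to us is the Mourre theory of G\'erard and Nier \cite{GN}, as corrected in \cite{NG}. It covers nonhomogeneous matrix symbols, under the assumption that the characteristic variety projects properly onto the energy axis. It also excludes a discrete set of energies defined by a stratification, which contains, for instance, the energy of every isolated conical point. We need no properness, and our exceptional set is exact. Generic Weyl points of periodic matrix operators are treated in~\cite{BFS}.

For scalar operators, the endpoint spaces and the reduction to one variable are due to Agmon and H\"ormander \cite{AH}, \cite[Chapter XIV]{Hor}. Our quantity $\gamma_0$ is modeled on their condition of simple characteristics. Smoothing estimates governed by the group velocity of a scalar symbol appear in \cite{KPV,RS}. Proposition~\ref{prop-finite} adapts the semialgebraic Sard theorem of Kurdyka, Orro and Simon~\cite{KOS}. Lemma~\ref{lem-pencil} is related to Krein's theory of eigenvalues of definite type, and Lemma~\ref{lem-geom} is in the spirit of the entropy bounds of Vitushkin and Yomdin~\cite{YC}. We do not discuss perturbations of $L_0$, nor the behavior at a threshold for large $s$, for which see \cite{BU} in the Dirac case.

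\section{\textbf{THE CLASS OF OPERATORS--THRESHOLDS AND EXAMPLES}}

Write $M(\xi)=\sum_{k=1}^nM_k\xi_k$, assumed not identically zero, and let $H(\xi)=M(\xi)+M_0$ be the symbol of $L_0$. After multiplying $L_0$ by a positive constant, we may assume in the proofs that
\begin{equation}\label{normal}
\|M(\xi)\|\le|\xi|.
\end{equation}

Let $q(\xi,\mu)$ be the square-free part of the polynomial $\det(\mu-H(\xi))$, taken monic in $\mu$. Its discriminant in $\mu$ is a nonzero polynomial. We denote the real zero set of the discriminant by $Z$, and put $\Omega=\Rn\setminus Z$. On $\Omega$ the distinct eigenvalues of $H(\xi)$ are the simple roots of $q$. They are real analytic there, and so are their eigenprojections.

The finite set $\Lambda=\{e\in\RR:\ q(\cdot,e)\equiv0\}$ is the point spectrum of $L_0$. The other roots $\lambda_1(\xi)<\dots<\lambda_\rho(\xi)$, $\xi\in\Omega$, are called the \emph{bands}. Each band takes any given value only on a null set. Let $P_j(\xi)$ be the eigenprojection of $\lambda_j(\xi)$, and $\Pi=\sum_jP_j$. Then $\Pcal^\perp=\Pi(D)$ is the projection on the orthogonal complement of the eigenvectors of $L_0$. If $E$ is the spectral measure of $L_0$, we set
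$$E_c=\Pcal^\perp E,\qquad R_c(z)=\Pcal^\perp(L_0-z)^{-1}.$$
The difference $(L_0-z)^{-1}-R_c(z)$ is analytic in $B(\Lcal^2)$ off $\Lambda$. Thus, away from $\Lambda$, all local statements below hold for the full resolvent.

Differentiating $(H-\lambda_j)P_j=0$ gives
\begin{equation}\label{FH}
P_jM(\eta)P_j=(\eta\cdot\nabla\lambda_j)P_j,\qquad\text{hence}\quad|\nabla\lambda_j|\le1 .
\end{equation}
Differentiating $q(\xi,\lambda_j(\xi))=0$ gives
\begin{equation}\label{Vk}
V_k(\xi):=\sum_j\pa_k\lambda_j(\xi)P_j(\xi)=-(\pa_{\xi_k}q)(\xi,H(\xi))\,\big[(\pa_\mu q)(\xi,H(\xi))\big]^{-1}.
\end{equation}
So the velocity matrices $V_k$ are \emph{rational}, of degree bounded in terms of $K$.

\begin{defn}\label{def-thr}
Let $\jb\xi=(1+|\xi|^2)^{1/2}$. For $a\in\{0,1\}$ and $z\in\CC$ put
$$\gamma_a(z)=\inf_{\xi\in\Omega,\ j}\Big(\jb\xi^{2a}|\nabla\lambda_j(\xi)|^2+|\lambda_j(\xi)-z|^2\Big)^{1/2},\qquad
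\Tcal_a=\{\lambda\in\RR:\ \gamma_a(\lambda)=0\}.$$
The points of $\Tcal_0$ are the \emph{thresholds} of $L_0$. The \emph{least group speed} is
$$v_*=\inf_{\xi\in\Omega,\ j}|\nabla\lambda_j(\xi)|=\inf_z\gamma_0(z).$$
\end{defn}
The functions $\gamma_a$ are continuous and $\gamma_a(z)\ge\gamma_a(\re z)$. The sets $\Tcal_1\subseteq\Tcal_0$ are closed.

\subsection{\textbf{EXAMPLE: HOMOGENEOUS SYSTEMS}}
A system with $M_0=0$ is \emph{strongly propagative} if $\dim\ker M(\xi)$ is constant for $\xi\ne0$.

\begin{claim}\label{claim-hom}
Let $M_0=0$. Then $\Tcal_1\subseteq\{0\}$, and $\Tcal_0$ is empty or equal to $\RR$ according as $v_*>0$ or $v_*=0$. If $L_0$ is strongly propagative then $v_*>0$.
\end{claim}
\begin{proof}
Euler's identity gives $|\lambda_j|\le|\xi||\nabla\lambda_j|$, hence $\Tcal_1\subseteq\{0\}$. In the strongly propagative case the nonzero eigenvalues have modulus at least $c|\xi|$, by compactness of the sphere, so $v_*\ge c$. If $v_*=0$, there are points of $\Omega$ at which a band is nonzero and has arbitrarily small gradient. Replacing $\xi$ by $t\xi$, $t\in\RR\setminus\{0\}$, multiplies the energy by $t$ and preserves the gradient. So the closed set $\Tcal_0$ is $\RR$.
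\end{proof}
The operator $D_1$ has $v_*=1$ without being strongly propagative. The symbol $\left(\begin{smallmatrix}2\xi_2&\xi_1\\ \xi_1&0\end{smallmatrix}\right)$ has bands $\xi_2\pm|\xi|$, and $v_*=0$.

\subsection{\textbf{EXAMPLE: AN INTERVAL OF THRESHOLDS}}\label{sub-ex}
Add a term of order zero to the acoustic system in the plane, which is strongly propagative:
$$H(\xi)=\begin{pmatrix}0&\xi_1&\xi_2\\ \xi_1&1&0\\ \xi_2&0&0\end{pmatrix},\qquad
\det(\mu-H(\xi))=\mu^3-\mu^2-\mu\xi_1^2+(1-\mu)\xi_2^2 .$$
Here $\Lambda=\emptyset$. For $0<\lambda<1$ the level set is a hyperbola. As $\xi\to\infty$ along it, the other two eigenvalues are $\pm|\xi|+O(1)$, and implicit differentiation gives $|\nabla\lambda_2(\xi)|=O(|\xi|^{-1})$. Hence $[0,1]\subseteq\Tcal_0$.

\section{\textbf{WEIGHTED SPACES AND BASIC TOOLS}}

As in \cite{BU}, $\Lcal^{2,s}$ is the space with norm $\|f\|_{0,s}=\|\jb x^sf\|_0$, where $\|\cdot\|_0$ is the $\Lcal^2$ norm. The Fourier transform is unitary, and $\check u$ is the inverse transform of $u$. For $\ell=1,2,4,\dots$ let $f_\ell$ be the restriction of $f$ to $\{\ell/2\le|x|<\ell\}$, or to $\{|x|<1\}$ if $\ell=1$. The Agmon--H\"ormander norms are
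$$\|f\|_{\Bcal}=\sum_\ell\ell^{1/2}\|f_\ell\|_0,\qquad\|f\|_{\Bcal^*}=\sup_\ell\ell^{-1/2}\|f_\ell\|_0 .$$
For $s>\frac12$ we have continuous embeddings
\begin{equation}\label{embed}
\Lcal^{2,s}\subseteq\Bcal\subseteq\Lcal^2\cap\Lcal^1_{x_k}\Lcal^2_{x'},\qquad
\Lcal^2+\Lcal^\infty_{x_k}\Lcal^2_{x'}\subseteq\Bcal^*\subseteq\Lcal^{2,-s},
\end{equation}
where $x'$ stands for the variables other than $x_k$, and $\Lcal^{2,s}$ is dense in $\Bcal$. A Fourier multiplier that is bounded together with all its derivatives acts boundedly on $\Bcal$ and on every $\Lcal^{2,s}$. See \cite[Section 14.1]{Hor}. We write $\|\cdot\|_{s\to-s}$ for the norm in $B(\Lcal^{2,s},\Lcal^{2,-s})$.

A \emph{semialgebraic family} consists of the fibers of one semialgebraic set or function over a finite-dimensional parameter space. We use the following standard facts \cite{BCR,vdD}.
\begin{itemize}
\item[(S1)] Sets defined from semialgebraic sets by quantifiers are semialgebraic. From a family of nonempty sets one can choose a point that depends semialgebraically on the parameter.
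\item[(S2)] A semialgebraic function is $C^1$ on an open subset of its domain whose complement in the domain is null.
\item[(S3)] For a family of subsets of $\RR$ there is an $N$ such that each member is a union of at most $N$ points and intervals. For a family of real functions of one variable there is an $N$ such that each domain splits into at most $N$ points and intervals on which the function is $C^1$ and monotone, and each graph lies in the zero set of a nonzero polynomial of degree at most $N$.
\item[(S4)] A positive semialgebraic function of $\tau\in(0,1)$ is at least $\tau^N$ for some $N>0$ and all small $\tau$.
\end{itemize}
By (S3), the members $u$ of a family of real functions of one variable satisfy
\begin{equation}\label{BV}
\big|\{|u'|>\delta\}\big|\le2N\sup|u|/\delta,\qquad\delta>0 .
\end{equation}

\begin{lem}\label{lem-log}
For a semialgebraic family of real functions $u$ of one variable there is a constant $C$ such that $\big|\{|u'|>\tau|u|\}\big|\le C/\tau$ for all members $u$ and all $\tau>0$.
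\end{lem}
\begin{proof}
Up to finitely many points, the set is a union of boundedly many intervals on which $u$ is $C^1$ and does not vanish. Let $I$ be a bounded subinterval of one of them, and let $\sum_{i\le N}a_i(t)u^i=0$ be the equation given by (S3). There is an interval $I'\subseteq I$, with $|I'|\ge|I|/C$, at distance at least $|I'|$ from the complex zeros of the nonzero $a_i$. On $I'$ each of these $|a_i|$ varies by a factor of at most $2^N$. At each point the two largest terms of the equation have moduli within a factor $N$ of each other. Hence, on $I'$, $\log|u|$ stays within $C$ of a set of at most $(N+1)^2$ numbers. Since $\log|u|$ is monotone, with slope exceeding $\tau$ in modulus, $\tau|I'|\le C$.
\end{proof}

\begin{lem}\label{lem-rat}
Let $m$ be a rational function of degree at most $d$, without real poles. If $|\{t\in\RR:|m(t)|>\tau\}|\le A/\tau$ for all $\tau>0$, then $m\in\Lcal^2(\RR)$ and $\|\check m\|_\infty\le C_dA$.
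\end{lem}
\begin{proof}
Clearly $m(\infty)=0$, so $m\in\Lcal^2$. Let $y=\im\zeta>0$, and suppose that $\zeta$ is at distance at least $y/3$ from every pole. The real $t$ with $|t-\re\zeta|\le y$ that are at distance at least $y/(2d)$ from every zero form a set of measure at least $y$. One of them therefore has $|m(t)|\le2A/y$. As $|t-\zeta|\le2y$, we have $|\zeta-p|\le(1+4d)|t-p|$ for each zero $p$, and $|t-p|\le7|\zeta-p|$ for each pole $p$. Thus
\begin{equation}\label{mzeta}
|m(\zeta)|\le C_d|m(t)|\le2C_dA/\im\zeta .
\end{equation}

Let $U$ be the union of the discs $|\zeta-p|<\frac12\im p$, where $p$ runs over the poles in the upper half-plane. A point $\zeta\in\pa U$ satisfies $\im\zeta\le3|\zeta-p|$ for every pole $p$, so \eqref{mzeta} applies to it. For $x>0$, Jordan's lemma and the residue theorem give
$$\int_\RR e^{ixt}m(t)\,dt=\int_{\pa U}e^{ix\zeta}m(\zeta)\,d\zeta .$$
The circle about $p$ has length $\pi\im p$, and $\im\zeta\ge\frac12\im p$ on it. So each of the at most $d$ circles contributes at most $4\pi C_dA$. For $x<0$ we use the lower half-plane.
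\end{proof}

\section{\textbf{RESOLVENT ESTIMATES AND THE SET OF THRESHOLDS}}\label{sec-resolvent}

\subsection{\textbf{THE UPPER BOUND}}

\begin{thm}\label{thm-upper}
There is a constant $C$, depending only on $n$ and $K$, such that for every system \eqref{L0}, every nonreal $z$ and $a\in\{0,1\}$,
\begin{equation}\label{upper}
\big\|\jb D^{-a}R_c(z)\big\|_{B(\Bcal,\Bcal^*)}\le\frac{C}{\gamma_a(z)} .
\end{equation}
\end{thm}
\begin{proof}
We have
$$\jb\xi^{-1}=\jb\xi^{-2}\cdot\jb\xi^{-1}+\sum_k\big(\xi_k\jb\xi^{-2}\big)\cdot\big(\xi_k\jb\xi^{-1}\big),$$
and the second factor in each term is a bounded multiplier on $\Bcal$. It therefore suffices to estimate $\theta(D)R_c(z)$, where $\theta$ is a real rational function of degree at most two with $|\theta|\le\jb\xi^{-a}$. The matrix
$$\Gamma=\jb\xi^{2a}\sum_kV_k^2+(H-z)(H-\bar z)$$
is rational and invertible on $\Omega$. On the range of $P_j$ it acts as the scalar
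$$\Gamma_j=\jb\xi^{2a}|\nabla\lambda_j|^2+|\lambda_j-z|^2\ge\gamma_a(z)^2 .$$
Checking on each eigenspace of $H(\xi)$, we find $\theta\,\Pi(H-z)^{-1}=m_0+\sum_{k=1}^nm_k$, where
$$m_0=\theta\,\Pi(H-\bar z)\Gamma^{-1},\qquad m_k=\theta\jb\xi^{2a}V_k^2\,\Gamma^{-1}(H-z)^{-1}.$$
Since $\|m_0(\xi)\|\le1/\gamma_a(z)$, the operator $m_0(D)$ satisfies the required bound even in $B(\Lcal^2)$. For $k\ge1$ we have $\|m_k(\xi)\|\le|\im z|^{-1}$ and
\begin{equation}\label{mk}
\|m_k(\xi)\|\le\frac1{\gamma_a(z)}\max_j\frac{|\pa_k\lambda_j(\xi)|}{|\lambda_j(\xi)-z|}.
\end{equation}

Fix the variables $\xi'$ other than $\xi_k$, so that the resulting line is not contained in $Z$. This holds for almost every $\xi'$. By \eqref{Vk}, the entries of $m_k$ are rational functions of $\xi_k$ of bounded degree. Being bounded, they have no real poles. The ordered eigenvalues of the Hermitian pencils $tM+M'$ form one semialgebraic family, with parameters $M,M'$. Lemma~\ref{lem-log}, applied to the pencil $H-\re z$, and \eqref{mk} give
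$$\big|\{\xi_k:\ \|m_k\|>\tau\}\big|\le\frac{C}{\gamma_a(z)\,\tau},\qquad C=C(K).$$
By Lemma~\ref{lem-rat}, the inverse Fourier transform of $m_k$ in $\xi_k$ is bounded by $C/\gamma_a(z)$, uniformly in $\xi'$. Plancherel's theorem in $x'$ and Minkowski's inequality now show that $m_k(D)$ maps $\Lcal^1_{x_k}\Lcal^2_{x'}$ into $\Lcal^\infty_{x_k}\Lcal^2_{x'}$ with norm at most $C/\gamma_a(z)$. We conclude by \eqref{embed}.
\end{proof}

\begin{rem}
The proof uses neither \eqref{normal} nor the linearity of the symbol. It gives \eqref{upper} for Hermitian polynomial symbols of any order, with $C$ depending also on the order.
\end{rem}

\subsection{\textbf{THE LOWER BOUND}}

\begin{lem}\label{lem-packet}
There are constants $C_0,C_1$, depending only on $n$, with the following property. Let $\xi^0\in\Omega$ and $\lambda^0=\lambda_j(\xi^0)$, and let the other eigenvalues of $H(\xi^0)$ be at distance at least $\delta>0$ from $\lambda^0$. For $\ell\ge\max(1,C_0/\delta)$ put
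$$y=C_1\Big(\frac{|\nabla\lambda_j(\xi^0)|}{\ell}+\frac1{\delta\ell^2}\Big).$$
Then there is an $f$, supported in $|x|<\ell$, such that
\begin{equation}\label{packet}
\|f\|_0\le2,\qquad\im\big(R_c(\lambda^0+iy)f,f\big)\ge\frac1{10y}.
\end{equation}
Moreover, for $0\le a\le1$ and $s>0$,
\begin{equation}\label{lower}
\big\|\jb D^{-a}R_c(\lambda^0+iy)\big\|_{s\to-s}\ge\frac{c_s}{\jb{\xi^0}^{a}\ell^{2s}y}.
\end{equation}
\end{lem}
\begin{proof}
Let $e$ be a unit vector in the range of $P=P_j(\xi^0)$. Let $G$ be the inverse of $H(\xi^0)-\lambda^0$ on $\ker P$, extended by zero, so that $\|G\|\le1/\delta$. Fix a scalar $\phi\in C_0^\infty(\{|x|<1\})$ with $\|\phi\|_0=1$, put $\phi^\ell=\ell^{-n/2}\phi(\cdot/\ell)$, and define
$$f=e^{i\xi^0\cdot x}\big(\phi^\ell e-GM(D)\phi^\ell e\big).$$
By \eqref{FH},
$$(L_0-\lambda^0)f=e^{i\xi^0\cdot x}\big((\nabla\lambda_j(\xi^0)\cdot D)\phi^\ell e-M(D)GM(D)\phi^\ell e\big).$$
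Choosing first $C_1$ and then $C_0$ large, we obtain $1\le\|f\|_0\le2$ and $\|(L_0-\lambda^0)f\|_0\le y\le\delta/2$. As $\dist(\lambda^0,\Lambda)\ge\delta$, it follows that $\|f-\Pcal^\perp f\|_0\le\frac12$. So the measure $(E_c(\cdot)f,f)$ has mass at least $\frac34$, and its second moment about $\lambda^0$ is at most $y^2$. It therefore gives mass at least $\frac12$ to $[\lambda^0-2y,\lambda^0+2y]$, which implies \eqref{packet}.

Finally, $\widehat f(\xi)=\ell^{n/2}\Phi(\ell(\xi-\xi^0))$, with $\Phi$ in a fixed bounded subset of the Schwartz space. Hence $\|\jb D^{a/2}f\|_{0,s}\le C_s\jb{\xi^0}^{a/2}\ell^s$, and \eqref{lower} follows by testing on $\jb D^{a/2}f$.
\end{proof}

\begin{thm}\label{thm-equiv}
For $a\in\{0,1\}$ and $\lambda\in\RR$ the following are equivalent.
\begin{itemize}
\item[(i)] $\lambda\notin\Tcal_a$.
\item[(ii)] $\jb D^{-a}R_c(z)$ is bounded in $B(\Bcal,\Bcal^*)$, uniformly for nonreal $z$ near $\lambda$.
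\item[(iii)] For every $s>\frac12$, $\jb D^{-a}R_c(z)$ is bounded in $B(\Lcal^{2,s},\Lcal^{2,-s})$, uniformly for nonreal $z$ near $\lambda$.
\end{itemize}
\end{thm}
\begin{proof}
Theorem~\ref{thm-upper} and \eqref{embed} give (i)$\Rightarrow$(ii)$\Rightarrow$(iii). Now let $\lambda\in\Tcal_a$. By (S1) we can choose $\xi^0\in\Omega$ and $j$, semialgebraic in $\tau\in(0,1)$, so that
$$\jb{\xi^0}^a|\nabla\lambda_j(\xi^0)|<\tau,\qquad|\lambda_j(\xi^0)-\lambda|<\tau .$$
Let $\delta$ be the smaller of $1$ and the distance from $\lambda_j(\xi^0)$ to the other eigenvalues. By (S4), $\delta\jb{\xi^0}^{-a}\ge\tau^N$ for small $\tau$. Apply Lemma~\ref{lem-packet} with $\ell=\tau^{-N-1}$. Then $y\le2C_1\tau\jb{\xi^0}^{-a}\ell^{-1}$, so $\lambda^0+iy\to\lambda$ as $\tau\to0$. The right side of \eqref{lower} is at least $c\,\tau^{(N+1)(2s-1)-1}$, which is unbounded if $s$ is close to $\frac12$. So (iii) fails.
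\end{proof}

\begin{rem}\label{rem-loss}
One derivative is the least possible loss, whatever the weight. In the example of Subsection~\ref{sub-ex}, fix $\lambda\in(0,1)$ and let $\xi^0\to\infty$ on its level set. Lemma~\ref{lem-packet} applies with $\ell=1$, $\delta=|\xi^0|/2$ and $y=O(|\xi^0|^{-1})$. By \eqref{lower}, for every $0\le a<1$ and every $s>0$, the norm $\|\jb D^{-a}R_c(\lambda+iy)\|_{s\to-s}$ is unbounded as $y\downarrow0$.
\end{rem}

\subsection{\textbf{THE SIZE OF THE EXCEPTIONAL SETS}}

\begin{prop}\label{prop-finite}
The set $\Tcal_1$ is finite. The set $\Tcal_0$ is a finite union of points and closed intervals. It is finite if $M(\xi)$ is invertible for $\xi\neq0$, and also if $L_0$ is isotropic, that is, if the eigenvalues of $H(\xi)$ depend only on $|\xi|$.
\end{prop}
\begin{proof}
Both sets are closed and semialgebraic. Suppose that $\Tcal_1$ contains an open interval $I$. For $\eps>0$ the set
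$$\{\lambda_j(\xi):\ \xi\in\Omega,\ 1\le j\le\rho,\ \jb\xi|\nabla\lambda_j(\xi)|<\eps\}$$
is semialgebraic and dense in $I$, so it contains all but finitely many $\mu\in I$. For these $\mu$ choose corresponding $\xi$ and $j$, semialgebraic in $(\eps,\mu)$. Differentiating $\lambda_j(\xi)=\mu$ gives $|d\xi/d\mu|>\jb\xi/\eps$ for almost every $\mu\in I$. So at almost every point some coordinate satisfies $|d\xi_k/d\mu|>|\xi_k|/(\eps\sqrt n)$. Lemma~\ref{lem-log} yields $|I|\le C\eps$ for all $\eps$, a contradiction.

A point of $\Tcal_0\setminus\Tcal_1$ is the limit of a band along a sequence $\xi\to\infty$. There are no such finite limits if $M(\xi)$ is invertible for $\xi\ne0$. In the isotropic case there are finitely many, since the eigenvalues are semialgebraic functions of $|\xi|$.
\end{proof}

\section{\textbf{SPECTRAL DENSITY AND THE LIMITING ABSORPTION PRINCIPLE}}\label{sec-lap}

We shall prove that the spectral measure has a H\"older continuous derivative by testing it against functions of mean zero. A real measurable function $\psi$ is called an \emph{$\eps$-atom} if it is supported in $[-\eps,\eps]$, $|\psi|\le1/\eps$ and $\int\psi=0$.

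\subsection{\textbf{PENCILS IN ONE VARIABLE}}
By Rellich's theorem \cite[Section II.6]{Kato}, a Hermitian pencil can be written as
$$H(t)=tM+M'=\sum_{i=1}^K\mu_i(t)p_i(t),\qquad t\in\RR,$$
with real analytic $\mu_i$ and real analytic, mutually orthogonal projections $p_i$ of rank one. When eigenvalues nearly cross, the derivatives of the individual $p_i$ can be arbitrarily large. The next lemma shows that this does not affect the spectral density.

\begin{lem}\label{lem-pencil}
For $0<c\le1$ there are constants $b,C$, depending only on $K$ and $c$, with the following property. Let $\|M\|\le1$, $r>0$ and $\Jcal\subseteq\{1,\dots,K\}$. Assume that $\mu_i$ is constant for $i\notin\Jcal$, and that
\begin{equation}\label{transv}
|\mu_i'(t)|\ge c\quad\text{whenever }i\in\Jcal,\ |t|<br,\ |\mu_i(t)|<br .
\end{equation}
Then for every $\eps$-atom $\psi$ with $\eps\le r$, and all $u,w\in C_0^\infty((-2r,2r),\CC^K)$,
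\begin{equation}\label{pencil}
\Big|\sum_{i\in\Jcal}\int\psi(\mu_i)\jb{p_iu,w}_{\CC^K}dt\Big|\le C\eps\iint\big(r^{-1}+|x-x'|\big)|\check u(x)||\check w(x')|\,dx\,dx' .
\end{equation}
\end{lem}
\begin{proof}
Fix $T>5/c$ so that
$$\tfrac12(cT/2)^m\ge4m(T+5)^{m-1}+1,\qquad1\le m\le K.$$
Put $\kappa=16(4/c)^KT$ and $b=\kappa^{K+1}$. For one of the numbers $r'=\kappa^lr$, $0\le l\le K$, the matrix $H(0)$ has no eigenvalue with modulus in $(r',\kappa r']$. Replacing $r$ by $r'$ only strengthens \eqref{pencil}, which is invariant under scaling. We may thus assume that $r=1$, that \eqref{transv} holds with $\kappa$ in place of $b$, and that every $|\mu_i(0)|$ is either at most $1$ or greater than $\kappa$.

Let $J=\{i\in\Jcal:|\mu_i(0)|\le1\}$ and $m=|J|$. Since $|\mu_i'|\le1$, only $i\in J$ contribute to \eqref{pencil}, and we may assume $m\ge1$. For $i\in J$ we have $|\mu_i'|\ge c$ on $[-\kappa/4,\kappa/4]$. So for $\mu\in[-4,4]$ the equation $\mu_i(t)=\mu$ has exactly one root $t_i(\mu)$ in this interval, and $|t_i(\mu)|\le(1+|\mu|)/c$.

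\emph{Step 1: the complex roots.} For complex $t$, the eigenvalues of $H(t)$ lie within $|t|$ of those of $H(0)$. For $|t|\le\kappa/4$ they therefore form an inner group, of modulus at most $1+|t|$, and an outer group, of modulus at least $3\kappa/4$. The characteristic polynomial of the inner group is holomorphic in $t$. After division by the factors that come from $i\notin\Jcal$, we see that
$$\Delta(t,z)=\prod_{i\in J}(z-\mu_i(t))$$
extends holomorphically to $|t|\le\kappa/4$, and that its roots in $z$ have modulus at most $1+|t|$.

The function $h(t)=\Delta(t,0)/\prod_{i\in J}(t-t_i(0))$ is holomorphic in this disc. It satisfies $|h|\le4^m$ on the boundary, and $|h(0)|\ge c^m$. By the Schwarz lemma and the choice of $\kappa$, $|h|\ge c^m/2$ for $|t|\le T$. For $|t|=T$ and $|z|\le4$ it follows that
$$|\Delta(t,0)|\ge\tfrac12(cT/2)^m,\qquad|\Delta(t,z)-\Delta(t,0)|\le4m(T+5)^{m-1}.$$
Hence $|\Delta(t,z)|\ge1$ there, and by Rouch\'e's theorem $\Delta(\cdot,z)$ has exactly $m$ zeros in $|t|<T$. For $z$ near a point of $(-4,4)$ these must be the analytic continuations $t_i(z)$, $i\in J$. For such nonreal $z$, the product $\im t_i(z)\im z$ has the sign of $\mu_i'$.

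\emph{Step 2: continuation of the density.} Let $z$ be nonreal, $|z|<4$. For $|t|=T$, the distance from $z$ to the spectrum of $H(t)$ is at least $|\im z|/C$. This is clear for the outer group and for the constant eigenvalues. For the roots of $\Delta(t,\cdot)$ it follows from $|\Delta(t,z)|\ge1$. In a Schur triangular form of $H(t)$, the entries above the diagonal are bounded by $\|H(t)-H(t)^*\|\le2T$. Consequently
\begin{equation}\label{schur}
\|(H(t)-z)^{-1}\|\le C|\im z|^{-K}
\end{equation}
for $|t|=T$. The same bound is obvious for real $t$.

For $x\in\RR$ define
$$\sigma_\pm(x,z)=\frac1{2\pi i}\oint e^{ixt}(H(t)-z)^{-1}dt,$$
the integral being taken over the positively oriented boundary of the half-disc $\{|t|<T,\ \pm\im t\im z>0\}$. These functions are holomorphic in nonreal $z$. The poles of the integrand are zeros of $\Delta(\cdot,z)$. When $z$ is near the real axis they are near the real axis too, where $(H(t)-z)^{-1}=\sum_ip_i(t)/(\mu_i(t)-z)$. By Step 1, for such $z$ on either side of the axis,
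$$\sigma_\pm(x,z)=\sum_{i\in J,\ \pm\mu_i'>0}e^{ixt_i(z)}\frac{p_i(t_i(z))}{\mu_i'(t_i(z))}.$$
So $\sigma=\sigma_+-\sigma_-$ extends holomorphically to $|z|<4$, and for real $\mu$
\begin{equation}\label{sigma}
\sigma(x,\mu)=\sum_{i\in J}e^{ixt_i(\mu)}\frac{p_i(t_i(\mu))}{|\mu_i'(t_i(\mu))|},\qquad\|\sigma(x,\mu)\|\le K/c .
\end{equation}

\emph{Step 3: the derivative of the density.} By \eqref{schur}, $\|\sigma(x,z)\|\le Ce^{T|x|}|\im z|^{-K}$. On $|z|=3$ we have $|9-z^2|=6|\im z|$. The maximum principle for $(9-z^2)^K\sigma$ therefore gives $\|\sigma(x,z)\|\le Ce^{T|x|}$ for $|z|\le2$.

In each half of the disc $|z|<2$, the harmonic measure of the semicircle is at most $C|\im z|$ for $|z|\le\frac32$. Since $\log\|\sigma\|$ is subharmonic, the last bound and \eqref{sigma} give $\|\sigma(x,z)\|\le Ce^{C|x||\im z|}$ for $|z|\le\frac32$. Cauchy's estimate on circles of radius $(2+|x|)^{-1}$ now yields
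$$\|\pa_\mu\sigma(x,\mu)\|\le C(1+|x|),\qquad-1\le\mu\le1 .$$

By the substitutions $\mu=\mu_i(t)$, the sum in \eqref{pencil} equals
$$\frac1{2\pi}\int\psi(\mu)\iint\jb{\sigma(x'-x,\mu)\check u(x),\check w(x')}_{\CC^K}\,dx\,dx'\,d\mu .$$
As $\int\psi=0$, we may subtract $\sigma(x'-x,0)$ from $\sigma(x'-x,\mu)$, and \eqref{pencil} follows.
\end{proof}

Put $\|u\|_{[\beta]}^2=\sum_{l=0}^2\beta^{-2l}\|u^{(l)}\|_0^2$. The Cauchy--Schwarz inequality gives
$$\|\check u\|_{\Lcal^1}\le C\beta^{1/2}\|u\|_{[\beta]},\qquad\|x\check u\|_{\Lcal^1}\le C\beta^{3/2}\|u\|_{[\beta]}.$$
So for $r^{-1}\le\beta\le\beta'$ the right side of \eqref{pencil} is at most
\begin{equation}\label{pencil2}
C\eps\,\beta^{1/2}\beta'^{\,3/2}\|u\|_{[\beta]}\|w\|_{[\beta']} .
\end{equation}

\subsection{\textbf{THE SET WITHOUT A TRANSVERSAL DIRECTION}}
Fix $0<c\le1$ and put $c'=c/(2\sqrt n)$. For $\lambda\in\RR$ and $r>0$, let $F_k(r)$ be the set of $\eta\in\Omega$ such that, for some $j$,
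$$|\lambda_j(\eta)-\lambda|<r,\qquad|\nabla\lambda_j(\eta)|\ge c,\qquad|\pa_k\lambda_j(\eta)|<c' .$$
The set near which every coordinate direction fails to be transversal is
$$S(r)=\{\xi\in\Rn:\ \dist(\xi,F_k(r))<r\ \text{ for all }k=1,\dots,n\}.$$
The $r'$-neighborhood of $S(r)$ is contained in $S(r+r')$.

\begin{lem}\label{lem-geom}
There is a constant $C$, independent of $\lambda$ and $r$, such that
$$|S(r)\cap Q|\le Cr^2d^{\,n-2}$$
for every cube $Q$ with sides of length $d$ parallel to the axes.
\end{lem}
\begin{proof}
All choices below are made semialgebraically in the variables and in the parameters $\lambda,r,Q$. The constants coming from \eqref{BV} are therefore uniform. Put $\delta=c/(8\sqrt n)$.

Consider a semialgebraic map $y\mapsto\xi(y)\in S(r)$, defined on a set $Y$ in a Euclidean space. For each $k$ choose $\eta^k(y)\in F_k(r)$ with $|\eta^k-\xi|<r$, and a corresponding index $j_k(y)$. Put $v^k=\nabla\lambda_{j_k}(\eta^k)$. Let $W(y)$ be the vector whose entries are the coordinates of all the $\eta^k-\xi$ and all the numbers $\lambda_{j_k}(\eta^k)-\lambda$. These entries are bounded by $r$. By \eqref{BV}, the set $Y_i=\{|\pa_iW|>\delta\}$ meets each line parallel to the $i$-th axis in measure at most $Cr$.

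Almost everywhere in $Y$, all these maps are $C^1$ and the $j_k$ are locally constant. There
$$v^k\cdot\pa_i\xi=\pa_i\big[\lambda_{j_k}(\eta^k)\big]-v^k\cdot\pa_i(\eta^k-\xi).$$
Since $|v^k|\le1$, we get
\begin{equation}\label{tangent}
|v^k\cdot\pa_i\xi|\le2\delta\quad\text{for all }i,k,\quad\text{almost everywhere in }Y\setminus\textstyle\bigcup_iY_i .
\end{equation}

First take $Y=S(r)\cap Q$ and $\xi(y)=y$. Then \eqref{tangent} would give $|v^k|\le2\delta\sqrt n<c$, which is impossible. So the $Y_i$ cover $Y$ up to a null set, and
$$|S(r)\cap Q|\le Cr\sum_i|\pi_i(S(r)\cap Q)|,$$
where $\pi_i$ is the projection onto $\RR^{n-1}$ along the $i$-th axis.

It remains to bound these projections by $Crd^{\,n-2}$. By symmetry take $Y=\pi_n(S(r)\cap Q)$, and choose $\xi(y)=(y,\zeta(y))\in S(r)$. With $\nu=(-\nabla\zeta,1)$, \eqref{tangent} says that each coordinate of $v^k-v^k_n\nu$ is at most $2\delta$ in modulus. In particular $|v_n^k||\nu|\ge c-2\delta\sqrt n$. For an index $k$ with $|\nu_k|\ge|\nu|/\sqrt n$ we obtain
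$$|v^k_k|\ge c/\sqrt n-4\delta=c',$$
contrary to the definition of $F_k(r)$. So again the $Y_i$ cover $Y$ up to a null set, and $|Y|\le Crd^{\,n-2}$.
\end{proof}

\begin{cor}\label{cor-trace}
If $f$ is supported in $|x|\le\ell$, then
$$\int_{S(r)}|\widehat f|^2d\xi\le C\min(1,r\ell)^2\|f\|_0^2.$$
\end{cor}
\begin{proof}
We have $\widehat f=\widehat f*\Phi^\ell$, where $\Phi^\ell=\ell^n\Phi(\ell\,\cdot)$ for a fixed Schwartz function $\Phi$. Hence $|\widehat f|^2\le C|\widehat f|^2*|\Phi^\ell|$. Lemma~\ref{lem-geom}, summed over cubes of side $1/\ell$, gives $\int_{S(r)}|\Phi^\ell(\xi-\eta)|\,d\xi\le C(r\ell)^2$ for every $\eta$. The other bound is Plancherel's theorem.
\end{proof}

\subsection{\textbf{THE SPECTRAL DERIVATIVE}}

\begin{prop}\label{prop-density}
Let either $a=0$ and $\chi\equiv1$, or $a=1$ and $\chi\in C_0^\infty(\Rn,\RR)$. Let $I$ be an interval, possibly unbounded, with $\inf_I\gamma_a>0$, and let $\frac12<s<\frac32$. Then there is a bounded function $A:I\to B(\Lcal^{2,s},\Lcal^{2,-s})$, uniformly H\"older continuous with exponent $s-\frac12$, such that
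$$\chi(D)^2E_c(J)=\int_JA(\lambda)\,d\lambda$$
for all bounded intervals $J\subseteq I$.
\end{prop}
\begin{proof}
There is a $c\in(0,1]$ such that, for all $\lambda\in I$,
\begin{equation}\label{speed}
|\nabla\lambda_j(\xi)|\ge c\quad\text{if}\quad|\lambda_j(\xi)-\lambda|<c\ \text{ and }\ \dist(\xi,\supp\chi)<1 .
\end{equation}
Define $S(r)$ with this $c$, and let $b$ be the constant of Lemma~\ref{lem-pencil} for $c'$. Put $b_1=b+2\sqrt n$ and $r_0=c/(2b_1)$. Fix $\lambda\in I$ and an $\eps$-atom $\psi$ with $\eps\le r_0$, and consider the self-adjoint operator
$$\Psi=\chi(D)^2\,\Pcal^\perp\psi(L_0-\lambda).$$
The constants below do not depend on $\lambda,\eps,\psi$. We first prove that if $f$ and $g$ have norm one in $\Lcal^2$ and are supported in $|x|\le\ell$ and $|x|\le\ell'$ respectively, with $1\le\ell\le\ell'$, then
\begin{equation}\label{key}
|(\Psi f,g)|\le C(\ell\ell')^{1/2}\log(2\ell)\,\Theta(\eps\ell'),\qquad
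\Theta(y)=\begin{cases}y\log(2/y),&y\le1,\\1,&y>1.\end{cases}
\end{equation}

\emph{Step 1: the case $\eps\ell'>1$.} Since $\chi^2\le C\jb\xi^{-a}$, Theorem~\ref{thm-upper} gives
\begin{equation}\label{kato}
\big\|\chi(D)E_c([\lambda-\eps,\lambda+\eps])f\big\|_0^2\le C\eps\im\big(\jb D^{-a}R_c(\lambda+i\eps)f,f\big)\le C\eps\ell .
\end{equation}
The same holds for $g$, with $\ell'$. Hence $|(\Psi f,g)|\le C(\ell\ell')^{1/2}$. From now on let $\eps\ell'\le1$.

\emph{Step 2: a partition of unity.} Take $\phi\in C_0^\infty((-1,1)^n)$ with $\phi\ge0$ and $\sum_{\nu\in\mathbb Z^n}\phi(\cdot-\nu)=1$. Take $\tilde\phi\in C_0^\infty((-2,2)^n)$ equal to $1$ on $[-1,1]^n$. Write $\phi_{r,\nu}(\xi)=\phi(\xi/r-\nu)$, similarly $\tilde\phi_{r,\nu}$, and $Q_{r,\nu}=r\nu+(-2r,2r)^n$. Let $r$ run over the scales $r_0,r_0/2,\dots,r_1$, where $\eps\le r_1<2\eps$.

Call $\nu$ \emph{bad} at the scale $r$ if $r\nu\in S(b_1r)$, and \emph{good} otherwise. Put
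$$\omega_{r_0}=1,\qquad\omega_{r/2}=\omega_r\sum_{\nu\text{ bad at }r}\phi_{r,\nu}.$$
Then
\begin{equation}\label{partition}
1=\omega_{r_1/2}+\sum_r\ \sum_{\nu\text{ good at }r}\omega_r\phi_{r,\nu}.
\end{equation}
The function $\omega_r$ is a product of factors with values in $[0,1]$, one for each larger scale. So its derivatives of order $l\le2$ are $O(r^{-l})$. For $r<r_0$ it is supported in $S(4b_1r)$, and every $Q_{r,\nu}$ that meets its support lies in $S(6b_1r)$.

Insert \eqref{partition} in the integral over $\xi$ that represents $(\Psi f,g)$. By Corollary~\ref{cor-trace}, the first term contributes at most
$$C\eps^{-1}(\eps\ell)(\eps\ell')=C\eps\ell\ell'.$$

\emph{Step 3: the good cubes.} Let $\nu$ be good at the scale $r$, with $\chi\omega_r\phi_{r,\nu}\not\equiv0$. There is a $k$ with $\dist(r\nu,F_k(b_1r))\ge b_1r$. Take a line parallel to the $k$-th axis that meets $Q_{r,\nu}$ and is not contained in $Z$, and parametrize it by $t=\xi_k-r\nu_k$. Its points with $|t|<br$ are at distance less than $b_1r$ from $r\nu$, and less than $1$ from $\supp\chi$. By \eqref{speed} and the definition of $F_k$, at those of them that lie in $\Omega$,
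$$|\lambda_j-\lambda|<br\quad\text{implies}\quad|\pa_k\lambda_j|\ge c' .$$

Apply Rellich's theorem to $H-\lambda$ on this line. Let $\Jcal$ index the branches that are not identically equal to some $e-\lambda$, $e\in\Lambda$. Off the finitely many points of $Z$ on the line, these branches are locally the functions $\lambda_j-\lambda$, and $\sum_{i\in\Jcal}p_i=\Pi$. By continuity \eqref{transv} holds everywhere, with $c'$ in place of $c$. We use \eqref{pencil2} with
$$u=\chi^2\omega_r\phi_{r,\nu}\widehat f,\qquad w=\tilde\phi_{r,\nu}\widehat g,\qquad\beta=\ell+r^{-1},\qquad\beta'=\ell'+r^{-1}.$$
By the Leibniz rule,
$$\int\|u\|_{[\beta]}^2\,d\xi'\le C\sum_{|\alpha|\le2}\ell^{-2|\alpha|}\int_{Q_{r,\nu}}|\pa^\alpha\widehat f|^2d\xi .$$
The cubes of one scale have bounded overlap. By Corollary~\ref{cor-trace}, applied to $x^\alpha f$, the sum of the right sides over the relevant $\nu$ is at most $C\min(1,r\ell)^2$. For $r=r_0$ this is simply Plancherel's theorem. The same holds for $w$, with $\ell'$. Note that $\beta\min(1,r\ell)\le2\ell$. By the Cauchy--Schwarz inequality, the scale $r$ therefore contributes at most
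$$C\eps\,\beta^{1/2}\beta'^{\,3/2}\min(1,r\ell)\min(1,r\ell')\le C\eps\ell\ell'\Big(\frac{\beta'}{\beta}\Big)^{1/2}\le C\eps\ell\ell'\min\Big(1+r\ell',\frac{\ell'}{\ell}\Big)^{1/2}.$$
We sum the last factor over three ranges of $r$. The range $r\le1/\ell'$ gives $C\log(2/(\eps\ell'))$. The range $1/\ell'<r\le1/\ell$ gives $C(\ell'/\ell)^{1/2}$. The range $r>1/\ell$ gives $C(\ell'/\ell)^{1/2}\log(2\ell)$. This proves \eqref{key}.

\emph{Step 4: conclusion.} Let $\alpha=s-\frac12\in(0,1)$. Decompose $f,g\in\Lcal^{2,s}$ into the dyadic pieces $f_\ell,g_{\ell'}$. By \eqref{key} and the self-adjointness of $\Psi$,
\begin{equation}\label{atom}
\|\Psi\|_{s\to-s}\le C\sum_{\ell\le\ell'}(\ell\ell')^{-\alpha}\log(2\ell)\,\Theta(\eps\ell')\le C\sum_{\ell'}\ell'^{\,-\alpha}\Theta(\eps\ell')\le C\eps^\alpha .
\end{equation}
For intervals $J\subseteq I$ with $0<|J|\le r_0$ put $A_J=|J|^{-1}\chi(D)^2E_c(J)$. By \eqref{kato} and the same decomposition, the $A_J$ are uniformly bounded in $B(\Lcal^{2,s},\Lcal^{2,-s})$.

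If $J'\subseteq J$ and $|J'|\ge|J|/2$, then $\frac12(|J|^{-1}1_J-|J'|^{-1}1_{J'})$ is a $|J|$-atom translated to a point of $J$. So \eqref{atom} gives
$$\|A_J-A_{J'}\|_{s\to-s}\le C|J|^\alpha.$$
Summing a geometric series, we get the same bound for all $J'\subseteq J$. Hence $A_J$ has a limit $A(\lambda)$ as $J$ shrinks to $\lambda$, and $\|A(\lambda)-A_J\|_{s\to-s}\le C|J|^\alpha$ whenever $\lambda\in J$. This gives the H\"older continuity of $A$ and, by subdividing $J$, the integral formula.
\end{proof}

\subsection{\textbf{THE LIMITING ABSORPTION PRINCIPLE}}

\begin{thm}\label{thm-lap}
Let $L_0$ be any system \eqref{L0}, and let $s>\frac12$.
\begin{itemize}
\item[(a)] For $\lambda\in\RR\setminus\Tcal_0$ the limits $R_c^\pm(\lambda)=\lim_{\eps\downarrow0}R_c(\lambda\pm i\eps)$ exist in the norm of $B(\Lcal^{2,s},\Lcal^{2,-s})$. If $s<\frac32$, the extended functions on $\{\pm\im z>0\}\cup(\RR\setminus\Tcal_0)$ are locally H\"older continuous in this norm, with exponent $s-\frac12$. If moreover $v_*>0$, they are uniformly H\"older continuous in the closed half-planes.
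\item[(b)] For $\lambda\in\RR\setminus\Tcal_0$ and $f\in\Bcal$, the limits of $R_c(\lambda\pm i\eps)f$ exist weak$^*$ in $\Bcal^*$, and $\|R_c^\pm(\lambda)\|_{B(\Bcal,\Bcal^*)}\le C(n,K)/\gamma_0(\lambda)$.
\item[(c)] For $\lambda$ outside the finite set $\Tcal_1$, the operators $\jb D^{-1}R_c(\lambda\pm i\eps)$ converge strongly in $B(\Lcal^{2,s},\Lcal^{2,-s})$, locally uniformly in $\lambda$. For every $a>1$, the operators $\jb D^{-a}R_c(\lambda\pm i\eps)$ converge in norm.
\end{itemize}
\end{thm}
\begin{proof}
We may assume $s<\frac32$. In the setting of Proposition~\ref{prop-density}, take $\theta\in C_0^\infty(I)$ equal to $1$ near a given interior point $\lambda$ of $I$, and write
$$\chi(D)^2R_c(z)=\int\frac{\theta(\mu)A(\mu)}{\mu-z}\,d\mu+\chi(D)^2(1-\theta)(L_0)R_c(z).$$
The last term is analytic near $\lambda$ in $B(\Lcal^2)$. By the Privalov theorem, the Cauchy integral of a compactly supported function that is H\"older continuous with an exponent in $(0,1)$ extends to each closed half-plane with the same exponent; see \cite[Section 1.2]{Yaf}. The bound depends only on the H\"older norm and the length of the support, so the theorem holds for operator-valued functions as well.

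With $\chi\equiv1$ this proves (a). If $v_*>0$ we take $I=\RR$ and use the translates of one $\theta$, so that all bounds are uniform. Part (b) follows from (a), Theorem~\ref{thm-upper} and the density of $\Lcal^{2,s}$ in $\Bcal$.

For (c), let $\chi_N=\chi(\cdot/N)$, where $\chi\in C_0^\infty(\Rn,\RR)$ equals $1$ near the origin. We have just shown that $\chi_N(D)^2R_c(z)$ has boundary values in norm off $\Tcal_1$. By Theorem~\ref{thm-upper}, $\jb D^{-1}R_c(z)$ is locally uniformly bounded there. As $N\to\infty$, the operator $1-\chi_N(D)^2$ tends to zero strongly on $\Lcal^{2,s}$, and for $a>1$ its product with $\jb D^{1-a}$ tends to zero in norm. This proves (c).
\end{proof}

\begin{rem}
The exponent $s-\frac12$ cannot be improved, for any system, on any open interval that avoids $\Tcal_0$ and contains a value $\lambda^0=\lambda_j(\xi^0)$, $\xi^0\in\Omega$. Take $\widehat g\in C_0^\infty(\Omega,\CC^K)$ supported near $\xi^0$, with $P_j\widehat g=\widehat g$ and $\widehat g(\xi^0)\neq0$. By the coarea formula $(A(\lambda^0)g,g)>0$, where $A=(R_c^+-R_c^-)/(2\pi i)$. Let $\theta\in C_0^\infty((-1,1))$ with $\theta(0)=1$, and put $\widehat f=\theta((\lambda_j-\lambda^0)/\eps)\widehat g$. Then $\|f\|_{0,s}\le C\eps^{1/2-s}$ and $(A(\lambda)f,g)=\theta((\lambda-\lambda^0)/\eps)(A(\lambda)g,g)$. Hence
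$$\|A(\lambda^0+\eps)-A(\lambda^0)\|_{s\to-s}\ge c\,\eps^{s-1/2}.$$

The range $s<\frac32$ is also optimal. The massless Dirac operator in the plane has $v_*=1$. If $\widehat f\in C_0^\infty$ is radial and equal to a fixed unit vector near the origin, then
$$(R_c(iy)f,f)=iy\int\frac{|\widehat f(\xi)|^2}{|\xi|^2+y^2}\,d\xi\sim2\pi iy\log\frac1y,\qquad y\downarrow0 .$$
So the extended resolvent is not Lipschitz continuous for any $s$.
\end{rem}

\section{\textbf{GLOBAL SPACETIME ESTIMATES}}\label{sec-global}

Let $\mathfrak R=\sup_{z\notin\RR}\|R_c(z)\|_{B(\Bcal,\Bcal^*)}$. Let $\mathfrak S\in[0,\infty]$ be the best constant in the estimate
\begin{equation}\label{spacetime}
\sup_{\ell\ge1}\frac1\ell\int_\RR\int_{|x|<\ell}\big|e^{-itL_0}u_0\big|^2dx\,dt\le\mathfrak S\,\|u_0\|_0^2,\qquad u_0\in\Pcal^\perp\Lcal^2 .
\end{equation}

\begin{thm}\label{thm-global}
There is a constant $C$, depending only on $n$ and $K$, such that for every system \eqref{L0} both $\mathfrak R$ and $\mathfrak S$ lie between $(Cv_*)^{-1}$ and $C/v_*$. In particular, they are finite if and only if $v_*>0$.
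\end{thm}
\begin{proof}
The quantities $\mathfrak R$, $\mathfrak S$ and $1/v_*$ change in the same way when $L_0$ is multiplied by a positive constant, so we may assume \eqref{normal}. Kato's theorem \cite{KatoSmooth} states that, for a bounded operator $G$,
$$\sup_{\|u_0\|_0=1}\int_\RR\|Ge^{-itL_0}u_0\|_0^2\,dt=2\sup_{\im z>0}\big\|G\im(L_0-z)^{-1}G^*\big\| .$$
Take $G=1_{\{|x|<\ell\}}\Pcal^\perp$. Theorem~\ref{thm-upper} then gives $\mathfrak S\le C\mathfrak R\le C/v_*$. In the other direction, \eqref{packet} gives $\mathfrak S\ge1/(20\ell y)$, and $\ell y\to C_1|\nabla\lambda_j(\xi^0)|$ as $\ell\to\infty$. Since $\xi^0$ and $j$ are arbitrary, $\mathfrak S\ge(Cv_*)^{-1}$.
\end{proof}

\begin{cor}\label{cor-sp}
Let $L_0$ be homogeneous and strongly propagative, so that $\Pcal^\perp$ is the projection on $(\ker L_0)^\perp$. Then $R_c(z)$ is bounded in $B(\Bcal,\Bcal^*)$ uniformly in nonreal $z$. For $\frac12<s<\frac32$ it extends to each closed half-plane, the origin included, as a uniformly H\"older continuous function with exponent $s-\frac12$ and values in $B(\Lcal^{2,s},\Lcal^{2,-s})$. For every $s>\frac12$ and every $u_0\perp\ker L_0$,
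$$\int_\RR\int_{\Rn}\jb x^{-2s}\big|e^{-itL_0}u_0\big|^2dx\,dt\le\frac{C(n,K,s)}{v_*}\,\|u_0\|_0^2 .$$
\end{cor}
\begin{proof}
By Claim~\ref{claim-hom}, $v_*>0$. Apply Theorems~\ref{thm-lap} and~\ref{thm-global}, and sum \eqref{spacetime} over dyadic $\ell$.
\end{proof}

Recall from \cite{BU} that $\Upsilon_Z^s$ is the closure in $\Lcal^{2,s}$ of the functions $f$ with $\widehat f\in C_0^\infty(\Rn\setminus(Z\cup\{0\}),\CC^K)$. Corollary~\ref{cor-sp} contains the consequences that the equality $\Upsilon_Z^s=\Lcal^{2,s}$ would have for \cite[Theorems 5.13 and 8.1]{BU}. The equality itself does not hold in general.

\begin{claim}
For every $n\ge2$ there is a homogeneous strongly propagative system with $\Upsilon_Z^s\neq\Lcal^{2,s}$ for all $s>\frac12$. Thus \cite[Conjecture 5.11]{BU} is false.
\end{claim}
\begin{proof}
Let $\alpha_1,\dots,\alpha_n$ be anticommuting Hermitian matrices with $\alpha_k^2=I$, and put
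$$H(\xi)=\Big(\sum_{k=1}^n\xi_k\alpha_k\Big)\oplus\Big(2\xi_1\alpha_1+\sum_{k=2}^n\xi_k\alpha_k\Big).$$
The eigenvalues are $\pm|\xi|$ and $\pm(|\xi|^2+3\xi_1^2)^{1/2}$. So the system is strongly propagative, and $Z$ is the hyperplane $\xi_1=0$. For $s>\frac12$ the map $f\mapsto\widehat f|_Z$ is continuous from $\Lcal^{2,s}$ to $\Lcal^2(Z)$. It vanishes on $\Upsilon_Z^s$, but not on a Gaussian.
\end{proof}

\end{document}
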